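# The defocusing energy-critical NLS with indefinite, time-dependent and superquadratic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large-data global well-posedness for the defocusing energy-critical NLS on $\mathbb R^d$, $d\ge3$, without symmetry assumptions, for every time-dependent potential with bounded Hessian. We also treat potentials that grow faster than quadratically in two variables. For quadratic potentials we prove that a single repulsive direction, however weak, forces every solution to scatter.

## 1. Introduction

Let $d\geq3$, and put $p=\frac4{d-2}$, $s=\frac{2d}{d-2}$, $q_0=\frac{2(d+2)}{d-2}$. We study

$$i\partial_tu=Hu+F(u),\qquad H=-\tfrac12\Delta+V(t,x),\qquad F(u)=|u|^pu. \tag{NLS}$$

Write $Z(I)=L^{q_0}(I\times\mathbb R^d)$ and $\Sigma=\{f\in H^1: xf\in L^2\}$.

### Previous results

For $V=0$, global well-posedness and scattering are due to Bourgain [B2] for radial data in dimension three, and to [CKSTT, RV, V] in general.

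Killip, Visan and Zhang [KVZ] proved global well-posedness for $V=\pm\frac12|x|^2$ and radial data in $\Sigma$, with scattering for the minus sign. Jao removed the radial assumption for $V=\frac12|x|^2$ in [J1]. In [J2] he treated all smooth time-independent potentials satisfying

$$\partial^\alpha V\in L^\infty\ \ (|\alpha|\ge2),\qquad V(x)\ge\delta|x|^2,\quad\delta>0.$$

This is the strongest result I know for (NLS) with a potential that grows at infinity.

Indefinite and time-dependent potentials were studied for energy-*subcritical* powers in [C1, C2, C3, CD]. For saddle potentials, Carles [C2] proved subcritical scattering when the repulsive frequency is large in terms of both the data and the confining frequencies. For superquadratic potentials, the Strichartz estimates of Yajima and Zhang [YZ] lose derivatives, so they do not give even a local theory at the critical power.

### Results

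Let $\ell\in\{0,2\}$ and $k=d-\ell$, and write $x=(y,z)\in\mathbb R^\ell\times\mathbb R^k$. If $\ell=0$, then $z=x$ and norms in $y$ are absolute values. We assume

$$V(t,x)=A(y)+B(t,z)+V_\flat(t,x),$$

where the three terms are real and continuous, and satisfy the following.

* **(V1)** The weak derivatives $\nabla_z^2B$ and $\nabla_xV_\flat$, and $V_\flat$ itself, are bounded on each slab $|t|\le T$.
* **(V2)** If $\ell=0$, then $A\equiv1$. If $\ell=2$, then $A\in C^2$, $A\ge1$, and $|\nabla^2A|\le CA^\gamma$ for some $\gamma\in[0,1]$ with $\gamma<4/d$.

Put $\rho=(A+|z|^2)^{1/2}$, $Df=(\nabla f,\rho f)$ and $\|f\|_X=\|Df\|_2$. Thus $X=\Sigma$ when $\ell=0$. Also put

$$\sigma=\tfrac{2(k+2)}k,\qquad W(I)=L^{p(k+2)/2}_{t,z}L^\infty_y(I\times\mathbb R^d).$$

So $W=Z$ if $\ell=0$, and $W=L^s_{t,z}L^\infty_y$ if $\ell=2$. A *solution* is a function $u\in C(I;X)$ obeying Duhamel's formula, with $u\in W$ and $Du\in L^\sigma_{t,z}L^2_y$ on compact subintervals.

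**Theorem 1.** *Assume (V1) and (V2). Every $u_0\in X$ gives a unique global solution of (NLS), and for every $T$,*

$$\sup_{|t|\le T}\|u(t)\|_X+\|u\|_{Z([-T,T])}+\|u\|_{W([-T,T])}\le C(V,T,\|u_0\|_X).$$

*The map $u_0\mapsto u$ is continuous from $X$ to $C([-T,T];X)$. If $\ell=0$, uniqueness holds in all of $C(I;\Sigma)$.*

**Theorem 2.** *Let $V=A(y)+Q(z)$, with $A$ as in (V2) and $Q$ a real quadratic form.*

*(a) If $Q$ has a negative eigenvalue, then every solution obeys $\|u\|_{Z(\mathbb R)}\le C(V,\|u_0\|_X)$, and there are $u_\pm\in X$ with*

$$\|e^{itH}u(t)-u_\pm\|_X\to0\quad\text{as }t\to\pm\infty.$$

*(b) If $Q$ is positive definite, and $A(y)\to\infty$ as $|y|\to\infty$ when $\ell=2$, then no nonzero solution scatters in this sense.*

These theorems go beyond [KVZ] and the defocusing results of [J1, J2] in three ways.

1. **All potentials with bounded Hessian.** The case $\ell=0$ removes Jao's assumptions of coercivity, time-independence and smoothness. It covers saddles, partial confinement and moving traps. In a rotating frame, it also covers rotation terms and constant magnetic fields.
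2. **Superquadratic growth.** One may take $A=\langle y\rangle^m$ with any $m\ge2$ if $d=3,4$, and with $2\le m<\frac{2d}{d-4}$ if $d\ge5$. For $d=3$, even $A=e^{\langle y\rangle}$ is allowed. For example, the quintic equation on $\mathbb R^3$ with the trap $\frac12|x|^2+(x_1^2+x_2^2)^2$ is globally well-posed in its energy space.
3. **Scattering from one repulsive direction.** No condition is placed on the frequencies or the data. For nondegenerate quadratic potentials, all solutions scatter if and only if the potential is not positive definite.

Potentials that are superquadratic in every variable, such as $|x|^4$, are not covered.

### Method and credit

A large spacetime norm on a short interval produces many bubbles, as in [B2]. The Euclidean theorem limits the number of bubbles sharing a scale and position. We show that each remaining bubble accounts for a fixed part of $\|\partial_{x_d}u\|_2^2$ at the initial time, so Bessel's inequality bounds their number. No stability theory is needed. Using weak limits in place of stability theory is related to Kwak's work on tori [K], and Lemma 6 is an extinction lemma in the sense of [IP].

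The superquadratic estimate combines mixed norms as in [TV], frequency-dependent time windows as in [BGT, YZ], and a level-set argument as in [B1]. The monotone energy in Section 6 is an anisotropic variant of the one in [C1].

### Quoted results

A pair $(q,r)$ is *$\nu$-admissible* if $\frac2q+\frac\nu r=\frac\nu2$, $2\le q\le\infty$ and $r<\infty$. We use the Keel–Tao theorem [KT], the Christ–Kiselev lemma [CK], and the following facts.

**(E)** [CKSTT, RV, V]. If $V=0$ and $\|w_0\|_{\dot H^1}\le R$, there is a global solution $w\in C(\mathbb R;\dot H^1)$ with $\nabla w\in L^{2(d+2)/d}_{t,x}$ and $\|w\|_{L^\infty\dot H^1}+\|w\|_{Z(\mathbb R)}\le\Lambda(R)$.

**(F)** [F]. Let $P(t,x)$ be real, continuous, and smooth in $x\in\mathbb R^\nu$, with $|\partial_x^\alpha P|\le C_\alpha$ for $|\alpha|\ge2$. Then $-\frac12\Delta+P$ has a unitary propagator preserving the Schwartz class. Its $L^1\to L^\infty$ norm is at most $C|t-t'|^{-\nu/2}$ for $|t-t'|\le\tau_0$. Here $C$ and $\tau_0$ depend only on $\nu$ and the $C_\alpha$. (The affine part of $P$ is removed by translating along a classical trajectory and changing the phase.)

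**(S)** Let $\Delta_N$ be the Littlewood–Paley projections. For $f\in\dot H^1$,

$$\|f\|_s\lesssim\|\nabla f\|_2^{1-2/d}\Big(\sup_NN^{-\frac{d-2}2}\|\Delta_Nf\|_\infty\Big)^{2/d},\qquad \|f\|_s\lesssim\prod_{j=1}^d\|\partial_jf\|_2^{1/d}.$$

The first inequality is from [GMO]. The second follows from Sobolev's inequality by rescaling each variable.

## 2. Basic linear estimates

Until Section 6, all times lie in a fixed interval $[-T,T]$, and constants may depend on $d$, $V$ and $T$.

First,

$$|\nabla A|\lesssim A^{(1+\gamma)/2},\qquad|\nabla\rho|\lesssim\rho,\qquad|\nabla V|\lesssim\rho^2,\qquad|\nabla(V-A)|\lesssim\rho. \tag{2.1}$$

For the first bound, move from $y$ along the line in the direction $-\nabla A(y)$. As long as $A$ decreases, its second derivative is at most $CA(y)^\gamma$. So $A$ drops by at least $|\nabla A(y)|^2/(2CA(y)^\gamma)$, and this cannot exceed $A(y)$. The other bounds follow from the first and (V1).

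Fix an even mollifier $\eta\in C_c^\infty$. If $\nabla^2P$ is bounded, then $P*\eta$ satisfies (F), while $P-P*\eta$ is bounded with bounded gradient. Hence, if $|\nabla^2P|\le\lambda^2$ on $\mathbb R^\nu$, $|I|\le\lambda^{-1}$, and $i\partial_tg=(-\frac12\Delta+P)g+G$, then

$$\|g\|_{L^q(I;L^r)}\le C_{\nu,q}\big(\|g(t_0)\|_2+\|G\|_{L^1(I;L^2)}\big) \tag{2.2}$$

for $t_0\in I$ and $\nu$-admissible $(q,r)$. For $\lambda=1$ this follows from (F) and [KT]. The general case follows by scaling.

Let $V_0=A+B*_z\eta$ and $V_1=V-V_0$, so that $V_1$ and $\nabla V_1$ are bounded. Let $H_y=-\frac12\Delta_y+A\geq1$, defined as a form sum. The propagator of $-\frac12\Delta+V_0$ is

$$U(t,t')=e^{-i(t-t')H_y}\otimes U_z(t,t').$$

By (F), for $2\le r\le\infty$ and $|t-t'|\le\tau_0$,

$$\|U(t,t')f\|_{L^r_zL^2_y}\lesssim|t-t'|^{-k(\frac12-\frac1r)}\|f\|_{L^{r'}_zL^2_y}. \tag{2.3}$$

From now on, intervals $I$ have length at most $\tau_0\le1$. We decrease $\tau_0$ when needed.

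For $q$ near $q_0$, let $(q,r)$ be $k$-admissible and define $\tilde r$ by $\frac2q+\frac d{\tilde r}=\frac{d-2}2$. At $q=q_0$ we have $2<r<\tilde r=q_0$. Fix $q_1\in(2,q_0)$ so close to $q_0$ that still $2<r<\tilde r<\infty$, and call this $\tilde r$ by the name $r_1$.

Let $\|\cdot\|_S$ be the sum of the $k$-admissible norms $L^q_tL^r_zL^2_y$ with $q\in\{\infty,\sigma,q_0,q_1\}$. Let $S'=L^{\sigma'}_{t,z}L^2_y$. If $i\partial_tu=Hu+G$ on $I\ni t_0$, then

$$\|u\|_S\lesssim\|u(t_0)\|_2+\|G\|_{S'+L^1L^2},\qquad \|Du\|_S\lesssim\|u(t_0)\|_X+\|DG\|_{S'}. \tag{2.4}$$

The first estimate follows from (2.3) by the $TT^*$ argument, absorbing $V_1u$ as an $L^1L^2$ term. For the second, note that $\|Du\|_{L^2_y}$ is comparable to $\|(H_y^{1/2}u,\nabla_zu,zu)\|_{L^2_y}$, and apply the first estimate to these three functions. The commutator terms have $L^2$ norm $O(\|u\|_X)$ and are absorbed.

We also have, with $\theta=1-q_1/q_0$,

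$$\|u\|_Z+\|u\|_{L^{q_1}L^{r_1}}\lesssim\big\|\nabla|u|\big\|_S,\qquad \|u\|_Z\le\|u\|_{L^\infty L^s}^{\theta}\|u\|_{L^{q_1}L^{r_1}}^{1-\theta}. \tag{2.5}$$

The second bound is Hölder's inequality. For the first, put $\alpha_1=\ell(\frac12-\frac1{\tilde r})$ and $\alpha_2=k(\frac1r-\frac1{\tilde r})$, so that $\alpha_1+\alpha_2=1$. Then $|u|\lesssim|x|^{1-d}*|\nabla|u||$ and $|x|^{1-d}\le|y|^{\alpha_1-\ell}|z|^{\alpha_2-k}$. Apply the Hardy–Littlewood–Sobolev inequality in $y$ and then in $z$.

Finally, Hölder's inequality gives

$$\big\||u|^pg\big\|_{S'}\le\|u\|_W^p\|g\|_{L^\sigma_{t,z}L^2_y}. \tag{2.6}$$

## 3. A critical estimate for superquadratic potentials

**Proposition 3.** *There is $\varepsilon\in(0,1]$ such that, if $i\partial_tu=Hu+G$ on $I\ni t_0$, then*

$$\|u\|_W\lesssim\|u\|_Z^\varepsilon M^{1-\varepsilon},\qquad M=\|H_y^{1/2}u(t_0)\|_2+\|H_y^{1/2}G\|_{S'}.$$

This is trivial for $\ell=0$, so we assume $\ell=2$ until its proof is complete. The difficulty is that $H^1(\mathbb R^2)\not\subset L^\infty$. Since $A\ge0$, the kernel of $e^{-tH_y}$ is dominated by the free heat kernel. We use this repeatedly.

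**Lemma 4.** *Let $N\ge1$, $\|f\|_2\lesssim1$ and $\|H_y^{1/2}f\|_2\lesssim N$. Let either $u=U(t,t_0)f$ and $\nu=d$, or $u=e^{-i(t-t_0)H_y}f$ on $\mathbb R^2$ and $\nu=2$. Then $\|u\|_{L^q(I';L^r)}\lesssim1$ whenever $(q,r)$ is $\nu$-admissible and $|I'|\le N^{-\gamma}$.*

*Proof.* The two bounds on $f$ are preserved by the flow. Take a partition of unity $1=\sum\chi_K(y)$ over $K=N,2N,4N,\dots$, where $\chi_K$ is a smooth function of $A/K^2$. We choose it supported in $\{A\le4K^2\}$, and also in $\{A\ge K^2/4\}$ when $K>N$. By (2.1),

$$|\nabla\chi_K|\lesssim K^{\gamma-1},\qquad|\Delta\chi_K|\lesssim K^{2\gamma-2},\qquad\|\chi_Ku(t)\|_2\lesssim N/K.$$

Let $A_K=K^2\Theta(A/K^2)$, where $\Theta\in C_c^\infty$ and $\Theta(a)=a$ on $[0,4]$. Then $|\nabla^2A_K|\lesssim K^{2\gamma}$. The function $\chi_Ku$ solves the equation with $A$ replaced by $A_K$ and with source $\nabla\chi_K\cdot\nabla_yu+\frac12(\Delta\chi_K)u$. This source has $L^2$ norm $O(K^{\gamma-1}N)$.

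By (2.2), $\|\chi_Ku\|_{L^qL^r}\lesssim N/K$ on each interval of length $K^{-\gamma}$. On $I'$ the norm is therefore $O((K/N)^{\gamma/q-1})$, which is summable in $K$. ∎

Put $Y=L^s_zL^\infty_y$ and $\beta=2/s=k/d$. Then $W=L^s_tY$.

**Lemma 5.** *There is $q\in(2,s)$ such that, for all $N\ge1$,*

$$\|e^{-H_y/N^2}U(t,t_0)f\|_{L^q(I;Y)}\lesssim N^{1+\beta-2/q}\|f\|_2.$$

*Proof.* Let $\|f\|_2=1$ and $L=N^{2-\gamma}$. Define

$$a(\tau)=N^{-1-\beta}\|e^{-H_y/N^2}U(\tau/N^2,t_0)f\|_Y,\qquad\tau\in N^2I.$$

We must show that $\|a\|_q\lesssim1$. We have three estimates:

1. $\|a\|_s\lesssim1$;
2. $\int a^2\lesssim1$ over every interval of length $L$;
3. $(\int_Ea)^2\lesssim\iint_{E\times E}|\tau-\tau'|^{-\beta}\,d\tau\,d\tau'$ for every measurable set $E$.

The first follows from the $L^s_{t,z}L^2_y$ Strichartz estimate and the bound $O(N)$ for $e^{-H_y/N^2}:L^2_y\to L^\infty_y$. The second follows from Lemma 4 with the pair $(2,s)$, applied to $e^{-H_y/2N^2}f$, and the bound $O(N^\beta)$ for $e^{-H_y/2N^2}:L^s_y\to L^\infty_y$. The third follows by duality and $TT^*$, since (2.3) gives

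$$\|e^{-H_y/N^2}U(t,t')e^{-H_y/N^2}\|_{L^{s'}_zL^1_y\to Y}\lesssim N^2|t-t'|^{-\beta}.$$

Let $0<\delta\le1$, $E=\{a>\delta\}$ and $\mu=\delta^{-2}$. By the second estimate, for all $\tau$ and $r>0$,

$$|E\cap[\tau-r,\tau+r]|\lesssim\min(r,\mu)+\min(\mu r/L,|E|).$$

Integrating against $r^{-1-\beta}dr$ and using the third estimate, we get

$$\delta^2|E|\lesssim\sup_\tau\int_E|\tau-\tau'|^{-\beta}d\tau'\lesssim\mu^{1-\beta}+(\mu/L)^\beta|E|^{1-\beta}.$$

So either $|E|\lesssim\delta^{-(4-2\beta)}$, or $|E|\lesssim\delta^{-s-2}N^{\gamma-2}$.

The second estimate also gives $|E|\lesssim\delta^{-2}N^\gamma$. In the latter case, take the geometric mean of the last two bounds with weights $\frac\gamma2$ and $1-\frac\gamma2$. The powers of $N$ cancel, leaving $|E|\lesssim\delta^{-2-s\gamma/2}$. Thus in both cases

$$|E|\lesssim\delta^{-q_*},\qquad q_*=\max\big(2+\tfrac4d,\ 2+\tfrac{s\gamma}2\big).$$

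Since $\gamma<4/d$, we have $q_*<s$. For $\delta\ge1$, the first estimate gives $|\{a>\delta\}|\lesssim\delta^{-s}$. Any $q\in(q_*,s)$ therefore works. ∎

*Proof of Proposition 3.* Let $P_1=e^{-H_y}$, and $P_N=e^{-H_y/N^2}-e^{-4H_y/N^2}$ for $N=2,4,\dots$. Then $\sum P_N=1$. Write $P_N=e^{-H_y/4N^2}Q_N$. The $Q_N$ are uniformly bounded on $L^{q_0}$, and the spectral theorem gives

$$\sum_N N^2\|Q_Nf\|_2^2\lesssim\|H_y^{1/2}f\|_2^2.$$

With $q$ from Lemma 5, put $m(t)=\sup_NN^{2/q-2/s}\|P_Nu(t)\|_Y$. If $u=U(t,t_0)f$, then Lemma 5 and $q\ge2$ give $\|m\|_q\lesssim\|H_y^{1/2}f\|_2$.

In general, Strichartz estimates give $\|H_y^{1/2}u\|_{L^\infty L^2}\lesssim M$, because multiplication by $V_1$ is bounded on the form domain of $H_y$. Write Duhamel's formula for $U$ with source $G+V_1u$. Apply Christ–Kiselev to $G$, using $\sigma'<q$, and Minkowski's inequality to $V_1u$. This gives $\|m\|_q\lesssim M$.

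On the other hand, Hölder's inequality gives

$$\|P_Nu(t)\|_Y\lesssim N^{2/s}\|Q_Nu(t)\|_s\le N^{2/s}\|Q_Nu(t)\|_2^{1/s}\|Q_Nu(t)\|_{q_0}^{1-1/s}\lesssim N^{1/s}b(t),$$

where $b(t)=M^{1/s}\|u(t)\|_{q_0}^{1-1/s}$. Since $2s-2=q_0$, we have $\|b\|_{2s}=M^{1/s}\|u\|_Z^{1-1/s}$.

Define $\vartheta\in(0,1)$ by $\frac\vartheta s=(1-\vartheta)(\frac2q-\frac2s)$. Then

$$\|u(t)\|_Y\lesssim\sum_N\min\big(N^{1/s}b(t),\,N^{2/s-2/q}m(t)\big)\lesssim b(t)^\vartheta m(t)^{1-\vartheta}.$$

As $\frac\vartheta{2s}+\frac{1-\vartheta}q=\frac1s$, Hölder's inequality in time proves the claim with $\varepsilon=\vartheta(1-\frac1s)$. ∎

We return to $\ell\in\{0,2\}$. A *product test function* is a function $\varphi_1(y)\varphi_2(z)$ with $\varphi_1,\varphi_2\in C_c^\infty$. These span a dense subspace of $L^2$.

**Lemma 6.** *Let $\varphi$ be a product test function and $\varphi_h=h^{-d/2}\varphi((x-x_*)/h)$, where $h\le1$ and $h\rho(x_*)\le K$. For $t_*\in I$ and $L\ge1$,*

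$$\|U(t,t_*)\varphi_h\|_{L^{(d+2)/d}_tL^{q_0}_x(\{t\in I:\,|t-t_*|\ge Lh^2\})}\le C_{\varphi,K}\,(L^{-1}+|I|)^{1/(d+2)}.$$

*Proof.* The evolution is a product of a function of $(t,y)$ and a function of $(t,z)$. Consider the times $|t-t_*|\in[\lambda,2\lambda]$, where $\lambda\ge h^2$. By (F), the $z$ factor has $L^{(d+2)/k}_tL^{q_0}_z$ norm

$$\lesssim(h^2/\lambda)^{k/(d+2)}\le(h^2/\lambda)^{1/(d+2)}.$$

If $\ell=2$, then $\rho\lesssim1/h$ on the support of $\varphi_h$, by (2.1). So Lemma 4 applies to the $y$ factor with $\nu=2$ and $N=1/h$. Since $\gamma\le1$, this factor has $L^{(d+2)/2}_tL^{q_0}_y$ norm $\lesssim(1+\lambda/h)^{2/(d+2)}$.

In both cases the product has norm $\lesssim(h^2/\lambda+\lambda)^{1/(d+2)}$. Sum over $\lambda=2^jLh^2\le|I|$, $j\ge0$. ∎

## 4. Local theory and energy bounds

**Existence and uniqueness.** By (2.4), (2.5) and Proposition 3, solutions of the linear equation satisfy

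$$\|u\|_W+\|Du\|_S\lesssim\|u(t_0)\|_X+\|DG\|_{S'}.$$

Put $[u]=\|u\|_W+\|Du\|_{L^\sigma_{t,z}L^2_y}$. By (2.6), $\|DF(u)\|_{S'}\lesssim[u]^{1+p}$. Fix a small $\delta$, and choose $I$ so short that the linear evolution of the data has $[\,\cdot\,]\le\delta$. The Duhamel map preserves the set $\{[u]\le2\delta\}$. This set is complete in the $L^\sigma_{t,z}L^2_y$ metric, and the map is a contraction by (2.6). This gives local existence. The same difference estimate gives uniqueness.

If $\ell=0$ and $u,v\in C(I;\Sigma)$ have the same data, then $|u|^p+|v|^p\in C(I;L^{d/2})$. On a compact interval this function is the sum of a bounded function and one with $L^\infty L^{d/2}$ norm at most $\delta$. The endpoint Strichartz estimate gives

$$\|u-v\|_{L^\infty L^2\cap L^2L^s}\lesssim\delta\|u-v\|_{L^2L^s}+C_\delta\|u-v\|_{L^1L^2},$$

so $u=v$.

**Continuation.** By (2.4) and (2.6), there is $\eta_0>0$ such that

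$$\|u\|_{W(I)}\le\eta_0\quad\Longrightarrow\quad\|Du\|_{S(I)}+\|DF(u)\|_{S'(I)}\lesssim\|u(t_0)\|_X. \tag{4.1}$$

Suppose the $W$ norm stays finite up to a finite time $T_*$. Then $DF(u)\in S'$ up to $T_*$. So $u(t)$ has a limit in $X$, and the solution continues past $T_*$.

**Identities.** Mass is conserved. With $\mathbf j=\operatorname{Im}(\bar u\nabla u)$, we also have, in the integrated sense,

$$\frac d{dt}\Big(\tfrac12\|\nabla u\|_2^2+\int A|u|^2+\tfrac2s\|u\|_s^s\Big)=-\int\nabla(V-A)\cdot\mathbf j, \tag{4.2}$$

$$\frac d{dt}\|z_ju\|_2^2=2\int z_j\,\mathbf j_{z_j},\qquad \frac d{dt}\int z_j\,\mathbf j_{z_j}=\|\partial_{z_j}u\|_2^2-\int z_j\partial_{z_j}V\,|u|^2+\tfrac2d\|u\|_s^s. \tag{4.3}$$

We justify these at our regularity. Since $u\in Z$ locally in time, $F(u)\in L^2_{t,x}$. Mollification then gives the local mass and momentum identities in distributions. Testing them against $z_j^2\chi(x/R)$ and $z_j\chi(x/R)$, with a cutoff $\chi$ and $R\to\infty$, gives (4.3).

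For (4.2) we follow [O]. If $g\in S$ solves the linear equation with source $G\in S'+L^1L^2$, then $\frac d{dt}\|g\|_2^2=2\operatorname{Im}\langle G,g\rangle$. Apply this to $H_y^{1/2}u$ and $\nabla_zu$. The quadratic terms in (4.2) then have derivative

$$\operatorname{Im}\langle\nabla F(u),\nabla u\rangle-\int\nabla(V-A)\cdot\mathbf j.$$

The remaining term has derivative $-\operatorname{Im}\langle\nabla F(u),\nabla u\rangle$. To see this, differentiate $\int\chi(x/R)|u_\epsilon|^s$ for a spatial mollification $u_\epsilon$, and let $\epsilon\to0$ and then $R\to\infty$. The limits exist because $F(u_\epsilon)\to F(u)$ in $L^2_{t,x}$, $\nabla u_\epsilon\to\nabla u$ in $L^\sigma_{t,z}L^2_y$, and $\nabla F(u_\epsilon)\rightharpoonup\nabla F(u)$ in $S'$.

As in [CD], consider $\frac12\|\nabla u\|_2^2+\|\rho u\|_2^2+\frac2s\|u\|_s^s$. By (2.1), (4.2) and (4.3), its derivative is $O(\|u\|_X^2)$. Gronwall's inequality gives

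$$\|u(t)\|_X\le C(T,\|u_0\|_X) \tag{4.4}$$

for all $|t|\le T$ in the lifespan.

## 5. Proof of Theorem 1

**Proposition 7.** *For every $R$ there are $J\in\mathbb N$ and $\tau_1>0$ with the following property. If $u$ is a solution on a compact interval $I$, with $|I|\le\tau_1$ and $\sup_I\|u\|_X\le R$, then $\|u\|_{W(I)}\le J\eta_0$.*

*Proof.* Suppose that for some $J$ no $\tau_1$ works. Then there are solutions $u_n$, bounded by $R$ in $X$, on intervals $I_n=[a_n,b_n]$ with $|I_n|\to0$, such that $I_n$ is a union of consecutive intervals $I_n^1,\dots,I_n^J$ with

$$\|u_n\|_{W(I_n^j)}=\eta_0.$$

We will show that $J\le C$. Throughout the proof, $c$ and $C$ may depend on $R$, but **not on $J$ or $n$**. We pass to subsequences freely.

**Step 1: a bubble in each interval.** By (4.1), (2.5) and Proposition 3, on each $I_n^j$,

$$c\le\|u_n\|_Z\le C,\qquad\|u_n\|_{L^{q_1}L^{r_1}}\le C.$$

Bernstein's inequality gives $\|\Delta_{\le N_0}u_n\|_{Z(I_n^j)}\le C(|I_n^j|N_0^2)^{1/q_0}$. Choose $N_0\simeq c|I_n^j|^{-1/2}$ so that this is at most half of the lower bound above.

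Apply the second inequality of (2.5) to $\Delta_{>N_0}u_n$. We find $t_n^j\in I_n^j$ with $\|\Delta_{>N_0}u_n(t_n^j)\|_s\ge c$. By (S), there are $x_n^j\in\mathbb R^d$ and $h_n^j>0$ such that

$$(h_n^j)^2\le C|I_n^j|,\qquad(h_n^j)^{\frac{d-2}2}\big|\Delta_{1/h_n^j}u_n(t_n^j,x_n^j)\big|\ge c. \tag{5.1}$$

In particular $h_n^j\to0$.

**Step 2: the Euclidean limit.** Fix $j$ and drop it from the notation. Put

$$v_n(\tau,\xi)=e^{i\theta_n(\tau)}h_n^{\frac{d-2}2}u_n(t_n+h_n^2\tau,\,x_n+h_n\xi),\qquad\theta_n(\tau)=\int_{t_n}^{t_n+h_n^2\tau}V(t,x_n)\,dt.$$

This is defined on $[\alpha_n,\alpha_n']=h_n^{-2}(I_n-t_n)$. We may assume that the endpoints converge to $\alpha\in[-\infty,0]$ and $\alpha'\in[0,\infty]$. By (5.1), $\alpha'-\alpha\geq c$.

The $v_n$ are bounded in $L^\infty\dot H^1$ by $R$, and in $Z$ by $CJ$. We may assume $v_n(0)\rightharpoonup w_0$ in $\dot H^1$. By (5.1), $|\langle w_0,\psi\rangle|\ge c$ for a fixed Schwartz function $\psi$.

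Next, $\|h_n\rho(x_n+h_n\xi)v_n(0)\|_2\le R$. By (2.1), $\rho(x_n+h_n\xi)/\rho(x_n)\to1$ locally uniformly. Since $w_0\ne0$, it follows that

$$\sup_nh_n\rho(x_n)<\infty. \tag{5.2}$$

Now $v_n$ solves (NLS) with potential $h_n^2\big(V(t,x_n+h_n\xi)-V(t,x_n)\big)$. By (2.1) and (5.2), this tends to zero uniformly in time and locally uniformly in $\xi$.

Extend $v_n$ to be constant in time beyond each endpoint. Then $\partial_\tau v_n$ is bounded in $L^\infty H^{-1}_{\rm loc}$. By Rellich and Arzelà–Ascoli, $v_n\to v$ in $C_{\rm loc}(\mathbb R;L^2_{\rm loc})$, and

$$v_n(\tau_n)\rightharpoonup v(\tau)\text{ in }\dot H^1\quad\text{whenever }\tau_n\to\tau. \tag{5.3}$$

Since $p+1<s$, we have $F(v_n)\to F(v)$ in $L^1_{\rm loc}$. So on $(\alpha,\alpha')$ the limit lies in $L^\infty\dot H^1\cap Z$ and solves (NLS) with $V=0$.

Let $w$ be the global solution from (E) with data $w_0$. Then $v=w$ on the closure of $(\alpha,\alpha')$. Indeed, $F(v)-F(w)\in L^2_{t,x}$, so Duhamel's formula gives $v-w\in L^{2(d+2)/d}_{t,x}$ on bounded intervals. In that norm,

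$$\|v-w\|\lesssim(\|v\|_Z^p+\|w\|_Z^p)\|v-w\|,$$

which gives $v=w$ on successive short intervals.

We record two lower bounds for $w$. Since $\|\partial_\tau w\|_{\dot H^{-1}}\le C$, the bound $|\langle w(\tau),\psi\rangle|\ge c$ persists for $|\tau|\le c$. Together with (5.1), this gives an interval $K$, either $[0,c]$ or $[-c,0]$, with

$$t_n+h_n^2K\subset I_n^j,\qquad\|w\|_{Z(K)}\ge c. \tag{5.4}$$

Let $\partial=\partial_{x_d}$, which is a $z$ derivative, and put $g=\partial w$. Since $\|w_0\|_s\ge c$, the second inequality in (S) gives $\|g(0)\|_2\ge c$. Also $|(i\partial_\tau+\frac12\Delta)g|\lesssim|w|^p|g|$. By (E), we can split $\mathbb R$ into $C$ intervals on which $\|w\|_Z$ is small. Strichartz estimates then give

$$\|g\|_{L^\infty L^2\cap L^{2(d+2)/d}_{t,x}}\le C\|g(\tau)\|_2\quad\text{for every }\tau.$$

Hence the following limit exists in $L^2$, whether or not $\alpha$ is finite:

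$$g_-=\lim_{\tau\downarrow\alpha}e^{-i\tau\Delta/2}g(\tau),\qquad\|g_-\|_2\ge c. \tag{5.5}$$

**Step 3: each bubble is present in the initial data.** Let $T_n\varphi=h_n^{-d/2}\varphi((x-x_n)/h_n)$ and $\mathcal U_n=U(a_n,t_n)T_n$. These operators are unitary on $L^2$. Put $f_n=\partial u_n(a_n)$. We claim that

$$\mathcal U_n^*f_n\rightharpoonup g_-\quad\text{in }L^2. \tag{5.6}$$

Let $\varphi$ be a product test function, and put $\varphi_n(t)=U(t,t_n)T_n\varphi$. If $\tau_n\in[\alpha_n,\alpha_n']$ and $\tau_n\to\tau\in\mathbb R$, then

$$e^{i\theta_n(\tau_n)}T_n^{-1}\varphi_n(t_n+h_n^2\tau_n)\to e^{i\tau\Delta/2}\varphi\quad\text{strongly in }L^2. \tag{5.7}$$

Indeed, these rescaled functions solve linear equations whose potentials tend to zero locally uniformly. They therefore converge weakly to the free solution. All the $L^2$ norms equal $\|\varphi\|_2$, so the convergence is strong.

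The function $\partial u_n$ solves the equation with potential $V_0$ and source

$$\partial F(u_n)+V_1\partial u_n+(\partial V)u_n.$$

The last two terms are bounded in $L^\infty L^2$, by (2.1) and $\partial A=0$. Hence, for $t\in I_n$,

$$\langle\partial u_n(t),\varphi_n(t)\rangle-\langle f_n,\mathcal U_n\varphi\rangle=-i\int_{a_n}^t\langle\partial F(u_n),\varphi_n\rangle\,dt'+o(1). \tag{5.8}$$

If $\alpha$ is finite, (5.3) and (5.7) with $\tau_n=\alpha_n$ give directly $\langle f_n,\mathcal U_n\varphi\rangle\to\langle g_-,\varphi\rangle$.

If $\alpha=-\infty$, take $t=t_n-Lh_n^2$ in (5.8). The first term tends to $\langle g(-L),e^{-iL\Delta/2}\varphi\rangle$. By Hölder's inequality, (5.2) and Lemma 6, the integral is

$$\lesssim\|u_n\|_{Z(I_n)}^p\|\partial u_n\|_{L^\infty L^2}\|\varphi_n\|_{L^{(d+2)/d}([a_n,t];L^{q_0})}\le C'(L^{-1}+|I_n|)^{1/(d+2)}.$$

Here $C'$ may depend on $J$, $\varphi$ and the bound in (5.2), but not on $n$ or $L$. Let $n\to\infty$ and then $L\to\infty$. This proves (5.6).

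**Step 4: equivalent bubbles.** Restore the index $j$. Say that $j\sim j'$ if

$$\Big|\log\frac{h_n^{j'}}{h_n^j}\Big|+\frac{|t_n^{j'}-t_n^j|}{(h_n^j)^2}+\frac{|x_n^{j'}-x_n^j|}{h_n^j}$$

is bounded. This is an equivalence relation. We may assume that the expression tends to infinity for inequivalent pairs, and that the relative parameters converge for equivalent pairs.

Fix $j$. For each $j'\sim j$, Step 2 gives parameters $\lambda,\tau_*,\xi_*$ with

$$|w^{j'}(\tau,\xi)|=\lambda^{\frac{d-2}2}|w^j(\tau_*+\lambda^2\tau,\,\xi_*+\lambda\xi)|\qquad(\tau\in K^{j'}).$$

By (5.4), $w^j$ has $Z$ norm at least $c$ on $\tau_*+\lambda^2K^{j'}$. These intervals have disjoint interiors as $j'$ varies, because the $I_n^{j'}$ do. By (E), each equivalence class therefore has at most $(\Lambda(R)/c)^{q_0}$ elements.

**Step 5: inequivalent bubbles.** We claim that if $j\not\sim j'$, then

$$\langle\mathcal U_n^j\varphi,\,\mathcal U_n^{j'}\varphi'\rangle\to0\qquad(\varphi,\varphi'\in L^2). \tag{5.9}$$

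It suffices to treat product test functions and to argue along subsequences. By symmetry, assume $h_n^j\le h_n^{j'}$.

If $|t_n^j-t_n^{j'}|/(h_n^{j'})^2\to\infty$, then (2.3) with $r=\infty$ bounds the inner product by a constant times

$$\big(h_n^jh_n^{j'}/|t_n^j-t_n^{j'}|\big)^{k/2}\to0.$$

Otherwise, (5.7) shows that $U(t_n^j,t_n^{j'})T_n^{j'}\varphi'$ equals $T_n^{j'}\chi$ for a fixed $\chi\in L^2$, up to a phase and an $o(1)$ error in $L^2$. In this case either the ratio of the scales tends to zero, or the scales are comparable and the rescaled centres separate. Either way $\langle T_n^j\varphi,T_n^{j'}\chi\rangle\to0$. This proves (5.9).

Choose one index from each class, and let $\Phi_n=\sum\mathcal U_n^jg_-^j$, summed over these indices. By (5.6) and (5.9), both $\langle f_n,\Phi_n\rangle$ and $\|\Phi_n\|_2^2$ tend to $\sum\|g_-^j\|_2^2$. Since $\|f_n\|_2\le R$, this sum is at most $R^2$. By (5.5), there are at most $R^2/c^2$ classes.

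Together with Step 4, this gives $J\le C$. The proposition therefore holds for any larger $J$. ∎

By (4.4) and Proposition 7, the $W$ norm of a solution is bounded on the part of its lifespan in $[-T,T]$, in terms of $T$ and $\|u_0\|_X$. The continuation criterion gives global existence. Then (4.1) and (2.5) give the bounds in Theorem 1.

**Continuous dependence.** Let $u_n(0)\to u(0)$ in $X$. Split $[-T,T]$ into boundedly many intervals on which $u_n$ and $u$ are small in $W$. By (2.4) and (2.6), $u_n\to u$ in $S$, and

$$\|D(u_n-u)\|_S\lesssim\|u_n(0)-u(0)\|_X+\big\||F'(u_n)-F'(u)|\,|\nabla u|\big\|_{S'}.$$

The factor $F'(u_n)-F'(u)$ tends to zero locally in measure and is bounded in $L^{(k+2)/2}_{t,z}L^\infty_y$. Since $\frac{k+2}2>\sigma'$, the last term tends to zero if $\nabla u$ is replaced by a bounded, compactly supported function. Such functions are dense in $L^\sigma_{t,z}L^2_y$, so the term itself tends to zero. Theorem 1 is proved. ∎

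## 6. Proof of Theorem 2

The potential is now time-independent, so the linear estimates hold uniformly on all intervals of length at most $\tau_0$.

### Part (a)

By time reversal it suffices to treat $t\ge0$. Constants may now depend on $\|u_0\|_X$. After a rotation in $z$, we have $Q=\frac12\sum\lambda_jz_j^2$ with $\lambda_1<0$. Put

$$\omega_j=\sqrt{\max(-\lambda_j,0)},\qquad\Pi_j=-i\partial_{z_j}-\omega_jz_j.$$

**A monotone energy.** Define

$$\mathcal E=\|H_y^{1/2}u\|_2^2+\tfrac12\sum_j\|\Pi_ju\|_2^2+\tfrac12\sum_{\lambda_j>0}\lambda_j\|z_ju\|_2^2+\tfrac2s\|u\|_s^s.$$

This is the conserved energy plus $\sum_j\big(\omega_j^2\|z_ju\|_2^2-\omega_j\int z_j\,\mathbf j_{z_j}\big)$. By (4.2) and (4.3),

$$\frac{d\mathcal E}{dt}=-\sum_j\omega_j\Big(\|\Pi_ju\|_2^2+\tfrac2d\|u\|_s^s\Big).$$

Let $\Gamma$ be the list consisting of $H_y^{1/2}$, all the $\Pi_j$, and the $z_j$ with $\lambda_j>0$. Since $\mathcal E\ge0$,

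$$\sup_{t\ge0}\|\Gamma u(t)\|_2\le C,\qquad\int_0^\infty\|\Pi_1u(t)\|_2^2\,dt\le C. \tag{6.1}$$

We have $|\partial_{z_j}|u||\le|\Pi_ju|$. So (S), applied to $|u|$, gives

$$\|u(t)\|_s\le C\|\Pi_1u(t)\|_2^{1/d}. \tag{6.2}$$

**Local estimates.** If $\Pi$ is any real linear combination of $-i\partial_{z_j}$ and $z_j$, then $|\Pi F(u)|\lesssim|u|^p|\Pi u|$. Also

$$\|H_y^{1/2}F(u)\|_{L^2_y}\lesssim\|u\|_{L^\infty_y}^p\|H_y^{1/2}u\|_{L^2_y}.$$

Each component of $[H,\Gamma]$ is a constant linear combination of components of $\Gamma$. Moreover $[H,\Pi_1]=i\omega_1\Pi_1$, so $e^{\omega_1t}\Pi_1$ commutes with $i\partial_t-H$.

Decrease $\tau_0$ and $\eta_0$ if necessary. Let $I=[t_1,t_2]\subset[0,\infty)$, with $|I|\le\tau_0$ and $\|u\|_{W(I)}\le\eta_0$. Then (2.4) and (2.6) give

$$\|\Gamma u\|_{S(I)}+\|\Gamma F(u)\|_{S'(I)}\le C.$$

Using also the unitarity of $e^{-itH}$, they give, for $t\in I$,

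$$\|\Pi_1u(t)\|_2\le e^{-\omega_1(t-t_1)}\big(1+C\|u\|_{W(I)}^p\big)\|\Pi_1u(t_1)\|_2. \tag{6.3}$$

Since $\|\nabla|u|\|_S\lesssim\|\Gamma u\|_S$, we may combine (2.5), (6.2), (6.3) and Proposition 3. For some $\varepsilon_1>0$ we get

$$\|u\|_{Z(I)}+\|u\|_{W(I)}\le C\|\Pi_1u(t_1)\|_2^{\varepsilon_1}. \tag{6.4}$$

**Exponential decay.** Choose $\kappa>0$ small in terms of $\|u_0\|_X$, and suppose $\|\Pi_1u(t_1)\|_2\le\kappa$. Then the right side of (6.4) is less than $\eta_0$. By continuity in $t_2$, (6.3) and (6.4) hold on all of $[t_1,t_1+\tau_0]$. For $\kappa$ small enough, they yield

$$\|\Pi_1u(t_1+\tau_0)\|_2\le e^{-\omega_1\tau_0/2}\|\Pi_1u(t_1)\|_2.$$

By (6.1), there is $t_0\le C\kappa^{-2}$ with $\|\Pi_1u(t_0)\|_2\le\kappa$. Iterate on the intervals $I_n=[t_n,t_{n+1}]$, where $t_n=t_0+n\tau_0$. We obtain

$$\|u\|_{Z(I_n)}+\|u\|_{W(I_n)}\le Ce^{-cn},\qquad\|u\|_{W(I_n)}\le\eta_0.$$

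Theorem 1 controls $[0,t_0]$, so $\|u\|_{Z([0,\infty))}\le C$.

**Scattering.** Let $\tilde\Gamma(t)=e^{-itH}(H_y^{1/2},-i\nabla_z,z)e^{itH}$. Its components commute with $i\partial_t-H$. The first is $H_y^{1/2}$, and each of the others is a real linear combination of some $-i\partial_{z_j}$ and $z_j$.

Put $v(t)=e^{itH}u(t)$, so that $\|\tilde\Gamma(t)u(t)\|_2\simeq\|v(t)\|_X$. Applying (2.4) and (2.6) to $\tilde\Gamma u$ gives

$$\sup_{t\in I_n}\|v(t)-v(t_n)\|_X\lesssim\|u\|_{W(I_n)}^p\|v(t_n)\|_X\le Ce^{-cpn}\|v(t_n)\|_X.$$

The factors $e^{-cpn}$ are summable. Hence $v$ is bounded in $X$, and then Cauchy as $t\to\infty$. This proves (a).

### Part (b)

We use the classical pairing argument (see [Ba]). Now $X$ is the form domain of $H$, and it embeds compactly in $L^2$.

Suppose that $u\ne0$ scatters to $u_+$, and put $\phi(t)=e^{-itH}u_+$. Then $\phi$ is bounded in $X$, $\|u(t)-\phi(t)\|_X\to0$, and $\|\phi(t)\|_2=\|u_0\|_2>0$. By compactness, $\inf_t\|\phi(t)\|_s>0$. But

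$$i\frac d{dt}\langle u,\phi\rangle=\langle F(u),\phi\rangle=\|\phi(t)\|_s^s+o(1)\quad\text{as }t\to\infty.$$

This contradicts the boundedness of $\langle u,\phi\rangle$. Negative times are treated in the same way. ∎
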